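\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\<{\langle}
\def\>{\rangle}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\Sch{{\mathcal S}}

\begin{document}

\title{A short proof of the transfer of regularity\\ for Markov semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A theorem of Bally and Caramellino states that a Markov semigroup has a smooth density if it is approximated by semigroups with smooth densities, and the generators converge fast enough compared with the blow-up of these densities. We give an elementary proof. An induction on Duhamel's formula yields one inequality, which we test on localized plane waves. Fourier inversion then gives the density and its short time bounds, with a smaller exponent than in the original statement. No interpolation criterion is used.
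\end{abstract}

\tableofcontents

\section{Introduction}

Let $(P_t)_{t\geq0}$ be a Markov semigroup on $\R^d$ with generator $L$, and let $(P^n_t)_{t\geq0}$, $n\in\N$, be Markov semigroups whose generators $L_n$ converge to $L$. Suppose that each $P^n_t$ has a smooth density $p^n_t(x,y)$, with bounds that deteriorate as $n\to\infty$. The question is whether $P_t$ has a smooth density too.

Bally and Caramellino \cite[Theorem 2.6]{BC19} gave a positive answer under hypotheses which, if weights are ignored, read as follows. For every $q$,
\[
\|(L-L_n)f\|_{q,\infty}\leq C\varepsilon_n\|f\|_{q+a,\infty},\qquad
\|P^n_tf\|_{q,\infty}\leq C\Lambda_n\|f\|_{q+b,\infty},
\]
the adjoints obey similar bounds, $P_t$ is bounded on $W^{q,\infty}$, and the derivatives of order $q$ of $p^n_t$ are of size at most $(\lambda_nt)^{-\theta_0(q+\theta_1)}$, with $\lambda_n\downarrow0$. If
\begin{equation}\label{balance}
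\limsup_{n\to\infty}\frac{\varepsilon_n\Lambda_n}{\lambda_n^{\theta_0(a+b+\delta)}}<\infty\quad\mbox{for some }\delta>0,
\end{equation}
then $P_t$ has a smooth density. Its derivatives of order $q$ are $O(t^{-\theta_*(q+2d+\varepsilon)})$ as $t\to0$, where
\begin{equation}\label{thetastar}
\theta_*=\theta_0\Big(1+\frac{a+b}{\delta}\Big).
\end{equation}
The motivating example is a jump equation in which the small jumps are replaced by a Brownian term, as in Asmussen and Rosi\'nski \cite{AR}. See \cite{BCK} for densities of such equations.

The proof in \cite{BC19} expands $P_t-P^n_t$ into iterated integrals, constructs their kernels and estimates them in weighted Sobolev spaces on $\R^{2d}$. It then applies the interpolation criterion of \cite{BC17}, which rests on Hermite expansions and on the localized kernels of Petrushev and Xu. A second application of the criterion, together with Morrey's inequality, gives the power of $t$.

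We replace these steps by one inequality. With $c=a+b$, and again without weights, it says that for all $m,q,k$
\begin{equation}\label{idea}
\|P_tf\|_{q,\infty}\leq C(\lambda_nt)^{-\theta_0(q+k+mc+\theta_1)}\|f\|_{H^{-k}}+C(\varepsilon_n\Lambda_n)^m\|f\|_{q+mc,\infty}.
\end{equation}
It is proved by induction on $m$, with one time integral and no kernel other than $p^n_t$. Now let $f$ oscillate at frequency $r$. Raising $k$ by one multiplies the first term by $(\lambda_nt)^{-\theta_0}/r$, and raising $m$ by one multiplies the second by $\varepsilon_n\Lambda_nr^c$. Once $r\geq t^{-\theta}$ with $\theta>\theta_*$, condition (\ref{balance}) lets us choose $n$ so that both factors are negative powers of $r$. So the Fourier transform of $P_t(x,dy)$ decays rapidly beyond the frequency $t^{-\theta}$. This gives smoothness and the short time bound together, with $d$ in place of $2d$.

Several ingredients come from earlier work. The repeated use of Duhamel's formula is from \cite{BC19}. So is the idea of smoothing on a long time interval while moving the other operators by duality. Bounding a characteristic function through an approximation that depends on the frequency is the method of Fournier and Printems \cite{FP} and of Bally and Cl\'ement \cite{BCl}. Localized characteristic functions are used by De Marco \cite{DM} and by Hayashi, Kohatsu-Higa and Y\^uki \cite{HKY}. The contribution of this note is the inductive inequality (\ref{idea}), which makes the Fourier method sufficient for the whole theorem. No result of these papers is used in the proof.

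Section \ref{sect:main} contains the notation, the hypotheses and the statement. The weighted form of (\ref{idea}) is established in Section \ref{sect:reg}, and the theorem is deduced in Section \ref{sect:proof}. Appendix \ref{app} recalls why Duhamel's formula holds in this setting.

\section{Notation and main result}\label{sect:main}

\subsection{Notation}

We write $\N=\{0,1,\ldots\}$, $\Sch$ for the Schwartz space on $\R^d$, and $\<f,g\>=\int fg\,dx$. Functions may be complex valued, operators being extended by linearity. For $\kappa\in\R$, $q\in\N$ and $p\in\{2,\infty\}$ we set
\[
\psi_\kappa(x)=(1+|x|^2)^\kappa,\qquad |f|_q=\sum_{|\alpha|\leq q}|\partial^\alpha f|,\qquad
\|f\|_{q,\kappa,p}=\big\|\psi_\kappa|f|_q\big\|_p,
\]
and $W^{q,\kappa,p}$ is the corresponding Sobolev space. Since $|\partial^\alpha\psi_\kappa|\leq C\psi_\kappa$, Leibniz's rule shows that this norm is equivalent to the norm $\||\psi_\kappa f|_q\|_p$ of \cite{BC19}. In particular $C_c^\infty$ is dense in $W^{q,\kappa,2}$. We shall use the elementary inequality
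\begin{equation}\label{peetre}
\psi_\kappa(x+y)\leq2^\kappa\psi_\kappa(x)\psi_\kappa(y),\qquad\kappa\geq0.
\end{equation}

\subsection{Main result}

The framework is that of \cite{BC19}. The semigroups $P_t$ and $P^n_t$ are given by transition probabilities and are strongly continuous. The domains of $L$ and $L_n$ contain $\Sch$, and $P_t,P^n_t,L,L_n$ map $\Sch$ into itself. We put $\Delta_n=L-L_n$, and $\Delta_n^*$, $P^{*,n}_t$ are the formal adjoints of $\Delta_n$, $P^n_t$ with respect to $\<\cdot,\cdot\>$.

Fix $a,b\in\N$, $\theta_0>0$, $\theta_1\geq0$, $\gamma\geq1$, and positive sequences $\varepsilon_n,\Lambda_n,\lambda_n$ with
\[
\Lambda_n\geq1,\qquad\lambda_n\downarrow0,\qquad\lambda_n\leq\gamma\lambda_{n+1}.
\]
Each assumption below is required for all $q\in\N$ and $\kappa\geq0$. The constant $C$ may depend on $q$ and $\kappa$, but not on $n\in\N$, $t\in(0,1]$ or $f\in\Sch$.

\begin{assumption}[speed of convergence]\label{H1}
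\begin{align*}
(A_1)&\qquad\|\Delta_nf\|_{q,-\kappa,\infty}\leq C\varepsilon_n\|f\|_{q+a,-\kappa,\infty},\\
(A_1^*)&\qquad\|\Delta_n^*f\|_{q,\kappa,2}\leq C\varepsilon_n\|f\|_{q+a,\kappa,2}.
\end{align*}
\end{assumption}

\begin{assumption}[propagation of regularity by $P^n_t$]\label{H2}
\begin{align*}
(A_2)&\qquad\|P^n_tf\|_{q,-\kappa,\infty}\leq C\Lambda_n\|f\|_{q+b,-\kappa,\infty},\\
(A_2^*)&\qquad\|P^{*,n}_tf\|_{q,\kappa,2}\leq C\Lambda_n\|f\|_{q+b,\kappa,2}.
\end{align*}
\end{assumption}

\begin{assumption}[regularization by $P^n_t$]\label{H3}
One has $P^n_t(x,dy)=p^n_t(x,y)dy$ with $p^n_t\in C^\infty(\R^d\times\R^d)$. There is a number $\pi(q,\kappa)$ such that, for $|\alpha|+|\beta|\leq q$ and $x,y\in\R^d$,
\[
(A_3)\qquad|\partial_x^\alpha\partial_y^\beta p^n_t(x,y)|\leq\frac{C}{(\lambda_nt)^{\theta_0(q+\theta_1)}}\times\frac{\psi_{\pi(q,\kappa)}(x)}{\psi_\kappa(x-y)}.
\]
\end{assumption}

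\begin{assumption}[propagation of regularity by $P_t$]\label{H4}
\[
(A_4)\qquad\|P_tf\|_{q,-\kappa,\infty}\leq C\|f\|_{q,-\kappa,\infty}.
\]
\end{assumption}

\begin{theorem}\label{main}
Let Assumptions \ref{H1}--\ref{H4} and condition (\ref{balance}) hold, and let $\theta_*$ be given by (\ref{thetastar}). Then for every $t>0$ one has $P_t(x,dy)=p_t(x,y)dy$ with $p_t\in C^\infty(\R^d\times\R^d)$. For all $\kappa\geq0$, $\varepsilon>0$ and multi-indices $\alpha,\beta$ there are $C,\eta>0$ such that, for $t\in(0,1]$ and $x,y\in\R^d$,
\begin{equation}\label{bound}
|\partial_x^\alpha\partial_y^\beta p_t(x,y)|\leq C\,t^{-\theta_*(|\alpha|+|\beta|+d+\varepsilon)}\times\frac{\psi_\eta(x)}{\psi_\kappa(x-y)}.
\end{equation}
\end{theorem}

Restricting to $|x|<R$ and replacing $d$ by $2d$ gives Theorem 2.6 of \cite{BC19}, with $t_0=1$. That theorem also assumes the adjoint bounds for every $p>1$, monotonicity and growth conditions on $\varepsilon_n$ and $\Lambda_n$, and a moment bound $(A_5)$. We do not need these.

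\begin{remark}
{\rm We take $b$ and $\theta_1$ independent of $q$ and $\kappa$, as in the introduction and the proofs of \cite{BC19}, although Assumptions 2.2 and 2.3 there name them after the quantifiers on $q$ and $\kappa$. This reading is forced. The number $b$ appears in (\ref{balance}). If $\theta_1$ could depend freely on $q$, then $(A_3)$ would hold for the heat kernel with every $\theta_0>0$, and the conclusion would be false for $P^n=P$ the heat semigroup. The same example, with $a=b=0$, $\theta_0=1/2$ and $\theta_1=d$, shows that the number $d$ in (\ref{bound}) cannot be lowered.}
\end{remark}

\section{Regularity results}\label{sect:reg}

From now on $\kappa\geq0$ is fixed, and
\[
c=a+b,\qquad w_n=\varepsilon_n\Lambda_n.
\]
Discarding finitely many $n$ and renumbering, we may suppose that $\lambda_n\leq1$. By (\ref{balance}),
\begin{equation}\label{wn}
\varepsilon_n\leq w_n\leq C\lambda_n^{\theta_0(c+\delta)}\leq C\qquad\mbox{for all }n.
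\end{equation}
Constants $C$ may depend on the orders of differentiation and on the weights. They never depend on $n$, on times in $(0,1]$, on functions or on points.

\subsection{Estimates in a dual norm}

For $f\in\Sch$ and $k\in\N$ we define a weighted $H^{-k}$ norm by
\[
[f]_k=\sup\big\{|\<f,g\>|:\ g\in C_c^\infty,\ \|g\|_{k,\kappa,2}\leq1\big\}.
\]
By density, $|\<f,g\>|\leq[f]_k\|g\|_{k,\kappa,2}$ for every $g\in W^{k,\kappa,2}$. The following lemma restates the assumptions in the form we need.

\begin{lemma}\label{basic}
Let $q,k\in\N$. For $s\in(0,1]$, $f\in\Sch$ and $\eta\geq\pi(q+k,\kappa+d)+\kappa$,
\begin{align}
\|\Delta_nP^n_sf\|_{q,-\kappa,\infty}&\leq Cw_n\|f\|_{q+c,-\kappa,\infty},\label{b1}\\
[\Delta_nP^n_sf]_{k+c}&\leq Cw_n[f]_k,\label{b2}\\
\|P^n_sf\|_{q,-\eta,\infty}&\leq C(\lambda_ns)^{-\theta_0(q+k+\theta_1)}[f]_k.\label{b3}
\end{align}
\end{lemma}

\noindent\textbf{Proof.} Inequality (\ref{b1}) is $(A_1)$ followed by $(A_2)$. By duality, $(A_1^*)$ and $(A_2^*)$ give
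\[
[\Delta_nh]_{k+b+a}\leq C\varepsilon_n[h]_{k+b},\qquad[P^n_sf]_{k+b}\leq C\Lambda_n[f]_k,
\]
and (\ref{b2}) follows with $h=P^n_sf$. Finally, for $|\alpha|\leq q$,
\[
|\partial^\alpha P^n_sf(x)|=|\<f,\partial_x^\alpha p^n_s(x,\cdot)\>|\leq[f]_k\,\|\partial_x^\alpha p^n_s(x,\cdot)\|_{k,\kappa,2}.
\]
We use $(A_3)$ with parameters $q+k$ and $\kappa+d$. By (\ref{peetre}), $\psi_\kappa(y)/\psi_{\kappa+d}(x-y)\leq C\psi_\kappa(x)\psi_{-d}(x-y)$, and $\psi_{-d}\in L^2$. So the last norm is at most $C(\lambda_ns)^{-\theta_0(q+k+\theta_1)}\psi_\eta(x)$. $\square$

\subsection{An inequality with two norms}

We use Duhamel's formula (see Appendix \ref{app}) with $P$ on the left:
\begin{equation}\label{duhamel}
P_tf=P^n_tf+\int_0^tP_{t-s}\Delta_nP^n_sf\,ds,\qquad f\in\Sch,\ t\in(0,1].
\end{equation}
By $(A_4)$ and (\ref{b1}), every derivative in $x$ of the integrand is locally bounded, uniformly in $s$. We may therefore differentiate under the integral.

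\begin{proposition}\label{key}
For all $m,q,k\in\N$ there are $C>0$ and $\eta\geq\kappa$ such that, for $n\in\N$, $t\in(0,1]$ and $f\in\Sch$,
\begin{equation}\label{twonorms}
\|P_tf\|_{q,-\eta,\infty}\leq C(\lambda_nt)^{-\theta_0(q+k+mc+\theta_1)}[f]_k+Cw_n^m\|f\|_{q+mc,-\kappa,\infty}.
\end{equation}
\end{proposition}

\noindent\textbf{Proof.} For $m=0$ this follows from $(A_4)$, with $\eta=\kappa$. Suppose that it holds for some $m$ and all $q,k$, and put
\[
A=(\lambda_nt)^{-\theta_0(q+k+(m+1)c+\theta_1)}[f]_k,\qquad B=w_n^{m+1}\|f\|_{q+(m+1)c,-\kappa,\infty}.
\]
We bound the terms of (\ref{duhamel}) by $C(A+B)$. The left side of (\ref{twonorms}) decreases as $\eta$ grows, so one large $\eta$ serves for the three estimates below.

First, $\|P^n_tf\|_{q,-\eta,\infty}\leq CA$, by (\ref{b3}) and because $\lambda_nt\leq1$.

If $s\geq t/2$, the factor $P^n_s$ regularizes. Using $(A_4)$ and $(A_1)$ with the weight $\eta$, and then (\ref{b3}),
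\[
\|P_{t-s}\Delta_nP^n_sf\|_{q,-\eta,\infty}\leq C\varepsilon_n\|P^n_sf\|_{q+a,-\eta,\infty}\leq C\varepsilon_nA.
\]

If $s<t/2$, we apply the induction hypothesis to the function $\Delta_nP^n_sf$, at time $t-s>t/2$ and with $k+c$ in place of $k$. Together with (\ref{b2}) and (\ref{b1}), it gives
\begin{align*}
\|P_{t-s}\Delta_nP^n_sf\|_{q,-\eta,\infty}
&\leq C(\lambda_nt)^{-\theta_0(q+k+c+mc+\theta_1)}[\Delta_nP^n_sf]_{k+c}\\
&\qquad+Cw_n^m\|\Delta_nP^n_sf\|_{q+mc,-\kappa,\infty}\\
&\leq Cw_nA+CB.
\end{align*}
Since $\varepsilon_n\leq w_n\leq C$, integration over $s\in(0,t)$ proves (\ref{twonorms}) for $m+1$. $\square$

\section{Proof of the main result}\label{sect:proof}

Fix $\theta>\theta_*$. In Steps 1--3 we take $t\in(0,1]$.

\medskip
\noindent\textbf{Step 1: localized plane waves.} Let $\chi\in C_c^\infty(\R^d)$ be nonnegative, supported in the unit ball and equal to $1$ on the ball of radius $1/2$. For $z,\xi\in\R^d$ put
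\[
f_{z,\xi}(y)=\chi(y-z)e^{i\xi\cdot y},\qquad r=1+|\xi|.
\]
For all $l,k\in\N$,
\begin{equation}\label{waves}
\|f_{z,\xi}\|_{l,-\kappa,\infty}\leq C\psi_{-\kappa}(z)\,r^l,\qquad[f_{z,\xi}]_k\leq C\psi_{-\kappa}(z)\,r^{-k}.
\end{equation}
Indeed, $\psi_\kappa(y)$ and $\psi_\kappa(z)$ are comparable when $|y-z|\leq1$, which gives the first bound. For the second, $k$ integrations by parts (none if $|\xi|\leq1$) and the Cauchy--Schwarz inequality give
\[
|\<f_{z,\xi},g\>|\leq Cr^{-k}\int_{|y-z|\leq1}|g|_k(y)\,dy\leq Cr^{-k}\psi_{-\kappa}(z)\|g\|_{k,\kappa,2}.
\]
From $(A_4)$ and (\ref{waves}) we get, at every frequency,
\begin{equation}\label{low}
\|P_tf_{z,\xi}\|_{q,-\kappa,\infty}\leq C\psi_{-\kappa}(z)\,r^q.
\end{equation}

\medskip
\noindent\textbf{Step 2: decay at high frequencies.} We show that for all $q,N\in\N$ there are $C>0$ and $\eta\geq\kappa$ such that
\begin{equation}\label{high}
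\|P_tf_{z,\xi}\|_{q,-\eta,\infty}\leq C\psi_{-\kappa}(z)\,r^{-N}\qquad\mbox{whenever }r\geq t^{-\theta}.
\end{equation}
The condition $\theta>\theta_*$ means that $\frac{c}{c+\delta}<1-\frac{\theta_0}{\theta}$. Choose $\sigma$ strictly between these two numbers, and then $\tau\in(0,1)$ so small that
\[
\sigma+\theta_0/\theta\leq1-\tau,\qquad c-\sigma(c+\delta)\leq-\tau.
\]
Let $n$ be the first index with $\lambda_n^{\theta_0}\leq r^{-\sigma}$. Then $\lambda_n^{-\theta_0}\leq Cr^\sigma$. This follows from $\lambda_{n-1}\leq\gamma\lambda_n$ if $n\geq1$, and from $r\geq1$ if $n=0$. Since $t^{-1}\leq r^{1/\theta}$, and by (\ref{wn}),
\[
(\lambda_nt)^{-\theta_0}\leq Cr^{1-\tau},\qquad w_nr^c\leq Cr^{-\tau}.
\]
Inserting these bounds and (\ref{waves}) in (\ref{twonorms}), we obtain
\[
\|P_tf_{z,\xi}\|_{q,-\eta,\infty}\leq C\psi_{-\kappa}(z)\big(r^{\,q+mc+\theta_1-k\tau}+r^{\,q-m\tau}\big).
\]
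Choose first $m$ and then $k$ so that both exponents are at most $-N$. This proves (\ref{high}).

\medskip
\noindent\textbf{Step 3: Fourier inversion.} The function $\xi\mapsto P_tf_{z,\xi}(x)$ is the Fourier transform of the finite measure $\chi(y-z)P_t(x,dy)$. By (\ref{low}) and (\ref{high}), it decays faster than any power of $|\xi|$, locally uniformly in $x$, and so do all its derivatives in $x$. Hence this measure has the density
\[
h_z(x,y)=\frac1{(2\pi)^d}\int_{\R^d}e^{-i\xi\cdot y}\,P_tf_{z,\xi}(x)\,d\xi,
\]
which is smooth in $(x,y)$ and can be differentiated under the integral. On the ball $\{|y-z|<1/2\}$, the function $h_z(x,\cdot)$ is a continuous density of $P_t(x,dy)$. These functions therefore agree on the overlaps of the balls, and they define a density $p_t\in C^\infty(\R^d\times\R^d)$.

To bound its derivatives at $(x,y)$ we take $z=y$. We use (\ref{low}) and (\ref{high}) with $q=|\alpha|$ and $N=|\beta|+d+1$:
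\begin{align*}
|\partial_x^\alpha\partial_y^\beta p_t(x,y)|
&\leq C\frac{\psi_\eta(x)}{\psi_\kappa(y)}\Big(\int_{r<t^{-\theta}}r^{|\alpha|+|\beta|}d\xi+\int_{r\geq t^{-\theta}}r^{-d-1}d\xi\Big)\\
&\leq C\,t^{-\theta(|\alpha|+|\beta|+d)}\,\frac{\psi_{\eta+\kappa}(x)}{\psi_\kappa(x-y)},
\end{align*}
the last line by (\ref{peetre}). The choice $\theta=\theta_*\big(1+\frac{\varepsilon}{|\alpha|+|\beta|+d}\big)$ gives (\ref{bound}).

\medskip
\noindent\textbf{Step 4: large times.} For $t>1$ write $P_tf_{z,\xi}=P_{t-1}P_1f_{z,\xi}$. At time $1$ the bound (\ref{high}) holds for every $\xi$. Finitely many applications of $(A_4)$ carry it to time $t$, with a constant depending on $t$. The first paragraph of Step 3 then provides the smooth density. $\square$

\appendix

\section{Duhamel's formula}\label{app}

For completeness we check the standard identity (\ref{duhamel}). For $g\in\Sch$ one has $P_ug=g+\int_0^uP_vLg\,dv$. Since $Lg\in\Sch$ and $P_v$ is a contraction for the uniform norm, the same identity for $Lg$ shows that $u\mapsto P_ug$ is $C^1$ in that norm, with derivative $P_uLg$. Likewise $s\mapsto P^n_sf$ is $C^1$, with derivative $P^n_sL_nf=L_nP^n_sf\in\Sch$. Put $F(s)=P_{t-s}P^n_sf$. Then
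\[
F(s+h)-F(s)=P_{t-s-h}(P^n_{s+h}f-P^n_sf)+(P_{t-s-h}-P_{t-s})P^n_sf.
\]
Dividing by $h$ and using the contraction property again, we find $F'(s)=-P_{t-s}\Delta_nP^n_sf$ on $[0,t]$. This derivative is bounded, by (\ref{b1}) with $\kappa=0$. So $s\mapsto F(s)(x)$ is Lipschitz for every $x$, and integrating its derivative over $[0,t]$ gives (\ref{duhamel}).

\end{document}
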